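\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cnt}{\operatorname{cnt}}

\title{Levellings and a Tight Bound for\\ Uniquely Restricted Matchings\\ in Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is called \emph{uniquely restricted} if no other matching covers the same set of vertices. In bipartite graphs of treewidth $k$, a largest such matching can be found in time $2^{O(k\log k)}n^{O(1)}$, and this is optimal under the Exponential Time Hypothesis. For general graphs the best known bound is $2^{O(k^2)}n^{O(1)}$. Philip and V{\aa}gset asked whether the quadratic exponent is unavoidable there.

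We show that it is not. We give a deterministic algorithm with running time $2^{O(k\log k)}n$ for all graphs, which matches the lower bound. With the same dependence on $k$ we can also count the uniquely restricted matchings of each size and compute the forcing number.
\end{abstract}

\section{Introduction}

Many hard problems can be solved in linear time on graphs of bounded \emph{treewidth}, among them all those expressible in monadic second-order logic~\cite{Courcelle}. Such general results say little about how the running time depends on the treewidth $k$. That dependence reflects how much one has to remember about a partial solution at a separator, and the Exponential Time Hypothesis (ETH) often makes it possible to determine it up to a constant factor in the exponent (see~\cite{CyganBook}).

Problems that forbid cycles are a good illustration. To rule out directed cycles, one can record which vertices of a separator reach which others, and there are $2^{\Theta(k^2)}$ such relations. It is cheaper to guess a topological order and to record only its restriction to the separator. In this way a minimum directed feedback vertex set can be found in time $2^{O(k\log k)}n^{O(1)}$, and Bonamy et al.~\cite{Bonamy} showed that this is optimal under ETH.

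Matching theory has its own notion of acyclicity. A matching is \emph{uniquely restricted} if it is the only perfect matching of the subgraph induced by its vertices or, equivalently, if it has no alternating cycle. Such matchings go back to the work of Hershkowitz and Schneider~\cite{HS} on the rank of matrices with a given zero pattern. They were named by Golumbic, Hirst and Lewenstein~\cite{GHL}, who proved that finding a largest one is NP-hard. They also underlie the gradient fields of discrete Morse theory (see~\cite{Burton}) and the forcing number of chemical graph theory~\cite{HKZ}.

Burton et al.~\cite{Burton} showed that a largest uniquely restricted matching of a bipartite graph can be found in time $2^{O(k^2)}n^{O(1)}$, and Chaudhary, Sau and Zehavi~\cite{CSZ} obtained a bound of this form for all graphs. In a bipartite graph, alternating cycles become directed cycles once we orient the matching edges towards one colour class and all remaining edges towards the other. Recently, Philip and V{\aa}gset~\cite{PV} settled the bipartite case by giving an algorithm with running time $2^{O(k\log k)}n^{O(1)}$ and a matching lower bound under ETH. They asked whether ETH forces a quadratic exponent for general graphs.

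The difficulty is that a non-bipartite graph offers no digraph to be sorted. Consider two triangles joined by an edge. This graph has a unique perfect matching, and yet it has a closed alternating walk through all of its vertices. So a certificate has to exclude alternating cycles while tolerating closed alternating walks.

\paragraph*{Contribution.}

We answer the question of Philip and V{\aa}gset in the negative: a largest uniquely restricted matching can be found in time $2^{O(k\log k)}n$ in every graph of treewidth at most $k$.

In Section~\ref{sec:levellings} we replace topological orders by \emph{levellings}. These assign numbers to the vertices in such a way that no matching edge is highest on a cycle. The condition concerns all cycles, alternating or not, so it can be checked by counting components. Levellings exist because of Kotzig's theorem~\cite{Kotzig} that a unique perfect matching contains a bridge. The repeated removal of such bridges is also the basis of the uniqueness test of Gabow, Kaplan and Tarjan~\cite{GKT}.

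In Section~\ref{sec:dp} we show that all we need to remember about a levelling at a separator is a chain of partitions, together with the positions of the separator vertices along this chain. This takes $O(k\log k)$ bits.

An algorithm that guesses a certificate does not usually count solutions, since different solutions have different numbers of certificates. We prove that, with suitable signs, the levellings of every uniquely restricted matching add up to one, and that these signs can be carried through the dynamic programme. The identity is modelled on Robinson's inclusion--exclusion over the sources of an acyclic digraph~\cite{Robinson} and on Stanley's reciprocity theorem for acyclic orientations~\cite{Stanley}. As a result, we can count uniquely restricted matchings with the same dependence on $k$. The algorithm also computes forcing numbers, and smallest transversals of the alternating cycles in $2$-edge-coloured graphs.

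\section{Preliminaries}

All graphs are finite and simple, and $n$ denotes the number of vertices of the input graph $G$. We write $c(H)$ for the number of components of a graph $H$. A \emph{bridge} is an edge that lies on no cycle. For an edge set $F$, let $V(F)$ be the set of ends of its edges. For $U\subseteq V(F)$, let $F[U]$ be the graph with vertex set $U$ whose edges are those of $F$ with both ends in $U$.

\begin{definition}[Uniquely Restricted Matching]
A matching $M$ of $G$ is \emph{uniquely restricted} if it is the only perfect matching of $G[V(M)]$. In particular, the empty matching is uniquely restricted.
\end{definition}

A cycle is \emph{$M$-alternating} if its edges are alternately in $M$ and not in $M$. Two perfect matchings differ in a disjoint union of alternating cycles, which gives the following standard fact.

\begin{observation}\label{obs:alternating}
A matching $M$ is uniquely restricted if and only if there is no $M$-alternating cycle. Hence every subset of a uniquely restricted matching is uniquely restricted.
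\end{observation}

\begin{theorem}[Kotzig, 1959 \cite{Kotzig}, see also \cite{LP}]\label{thm:kotzig}
If a graph with at least one vertex has exactly one perfect matching, then some edge of this matching is a bridge.
\end{theorem}

For a partition $\pi$, let $|\pi|$ be its number of blocks. We write $\pi\le\rho$ if $\pi$ refines $\rho$. If $\pi_1$ and $\pi_2$ are partitions of $Y_1$ and $Y_2$, then $\pi_1\vee\pi_2$ is the finest partition of $Y_1\cup Y_2$ in which every block of $\pi_1$ and of $\pi_2$ is contained in a block.

It is convenient to work with branch decompositions~\cite{RS}, as they require only one kind of step. The \emph{boundary} $\partial F$ of $F\subseteq E(G)$ is $V(F)\cap V(E(G)\setminus F)$. A \emph{rooted branch decomposition} of $G$ is a rooted binary tree whose nodes are subsets of $E(G)$, such that the root is $E(G)$, the leaves are the single edges, and every inner node is the disjoint union of its two children. Its \emph{width} is the largest size of the boundary of a node.

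\begin{lemma}\label{lem:branch}
Let $G$ be a graph of treewidth at most $k$ with at least one edge. A rooted branch decomposition of $G$ with $O(kn)$ nodes and width at most $2k+2$ can be computed, together with all boundaries, in time $2^{O(k)}n$.
\end{lemma}
\begin{proof}
Korhonen's algorithm~\cite{Korhonen} finds, in time $2^{O(k)}n$, a tree decomposition whose bags have size at most $2k+2$. Root it, attach every edge of $G$ as a new leaf below a bag containing both of its ends, and duplicate bags until every node has at most two children. Assign to each node the set of edges attached below it. The boundary of this set is contained in the bag of the node. It remains to delete the nodes with an empty set and to suppress those with one child. The resulting tree has $|E(G)|\le kn$ leaves.
\end{proof}

\section{Alternating Cycles and Levellings}\label{sec:levellings}

This section has two parts. We first define levellings and show that a perfect matching has one exactly if it is unique. Then we count the levellings of a unique perfect matching with signs.

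\subsection{Levellings: A Certificate for Uniqueness}

Later we apply the following definition to parts of a graph, so we do not require the matching to be perfect.

\begin{definition}[Levelling]
Let $M$ be a matching of a graph $H$. A \emph{levelling} of $(H,M)$ is a function $\lambda\colon V(H)\to\R$ such that
\begin{enumerate}[label=(L\arabic*),nosep]
\item\label{L1} $\lambda(u)=\lambda(v)$ for every $uv\in M$, and
\item\label{L2} every cycle through an edge $uv\in M$ contains a vertex $z$ with $\lambda(z)>\lambda(u)$.
\end{enumerate}
We call $\lambda(v)$ the \emph{level} of the vertex $v$. The level of an edge is the larger of the levels of its ends.
\end{definition}

Given a function $\lambda$ satisfying \ref{L1} and a number $t\in\R$, let $M_t$ be the set of edges of $M$ of level exactly $t$. Let $H_t^+$ be the spanning subgraph of $H$ formed by the edges of level at most $t$, and let $H_t^-$ be obtained from $H_t^+$ by deleting the edges of $M_t$. Then
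\begin{equation}\label{eq:chain}
H_s^+\subseteq H_t^-\subseteq H_t^+\qquad\text{for all } s<t.
\end{equation}

\begin{lemma}\label{lem:components}
A function $\lambda$ satisfying \ref{L1} is a levelling if and only if
\[
c(H_t^-)-c(H_t^+)=|M_t|\qquad\text{for all } t\in\R.
\]
\end{lemma}
\begin{proof}
The cycles of $H_t^+$ are the cycles of $H$ without a vertex of level greater than $t$. So \ref{L2} says that, for every $t$, all edges of $M_t$ are bridges of $H_t^+$.

Delete the edges of $M_t$ from $H_t^+$ one at a time. If they are all bridges, every deletion creates one more component. If one of them is not a bridge, we delete it first, and the number of components grows by at most $|M_t|-1$ in total.
\end{proof}

The levellings of a perfect matching can be built from the top down.

\begin{lemma}\label{lem:peel}
Let $M\ne\emptyset$ be a perfect matching of $H$, let $\lambda$ satisfy \ref{L1}, and let $B$ be the set of edges of $M$ of maximum level. Then $\lambda$ is a levelling of $(H,M)$ if and only if every edge of $B$ is a bridge of $H$ and $\lambda$ restricts to a levelling of $(H-V(B),M\setminus B)$.
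\end{lemma}
\begin{proof}
As $M$ is perfect, $V(B)$ is the set of vertices of maximum level. So \ref{L2} holds for an edge of $B$ exactly if this edge lies on no cycle. For an edge of $M\setminus B$, the condition is met by every cycle that intersects $V(B)$, and the other cycles are those of $H-V(B)$.
\end{proof}

\begin{proposition}\label{prop:certificate}
Let $M$ be a perfect matching of $H$. Then $(H,M)$ has a levelling if and only if $M$ is the only perfect matching of $H$.
\end{proposition}
\begin{proof}
Suppose that $M$ is not unique. Then there is an $M$-alternating cycle. For any function $\lambda$, a vertex of maximum level on this cycle is incident with an edge of $M$ on the cycle, and so \ref{L2} fails.

For the converse we use induction on $|M|$, the case $M=\emptyset$ being trivial. By Theorem~\ref{thm:kotzig}, some $uv\in M$ is a bridge. By Observation~\ref{obs:alternating} and induction, $(H-\{u,v\},M\setminus\{uv\})$ has a levelling. Give $u$ and $v$ a common level above all others and apply Lemma~\ref{lem:peel}.
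\end{proof}

\subsection{A Reciprocity Theorem for Levellings}

Only the relative order of the levels matters. A \emph{rescaling} is an increasing bijection $\varphi\colon\R\to\R$. We call the levellings $\lambda$ and $\varphi\circ\lambda$ \emph{equivalent} and write $[\lambda]$ for the equivalence class of $\lambda$. A class amounts to an ordered partition of $V(H)$, so there are finitely many. The \emph{height} $h(\lambda)$ is the number of distinct values of $\lambda$.

\begin{theorem}\label{thm:reciprocity}
Let $M$ be a perfect matching of $H$. Then
\[
\sum_{[\lambda]}(-1)^{h(\lambda)+|M|}=
\begin{cases}
1&\text{if $M$ is the only perfect matching of $H$,}\\
0&\text{otherwise,}
\end{cases}
\]
where the sum ranges over the equivalence classes of levellings of $(H,M)$.
\end{theorem}
\begin{proof}
Denote the sum by $S(H,M)$. If $M$ is not unique, the sum is empty by Proposition~\ref{prop:certificate}. For unique $M$ we use induction on $|M|$. If $M=\emptyset$, the only levelling is the empty function, which has height $0$.

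Otherwise, let $A$ be the set of edges of $M$ that are bridges of $H$. It is non-empty by Theorem~\ref{thm:kotzig}. By Lemma~\ref{lem:peel}, a class of levellings of $(H,M)$ is the same as a non-empty set $B\subseteq A$ together with a class of levellings of $(H-V(B),M\setminus B)$, whose height is smaller by one. By Observation~\ref{obs:alternating} and induction,
\[
S(H,M)=\sum_{\emptyset\ne B\subseteq A}(-1)^{|B|+1}\,S(H-V(B),M\setminus B)
=\sum_{\emptyset\ne B\subseteq A}(-1)^{|B|+1}=1.\qedhere
\]
\end{proof}

For two triangles joined by an edge, the joining edge must be alone on the top level, and the other two matching edges may be ordered in either way or tied. The three classes have heights $3$, $3$ and $2$, and the sum is $1+1-1$.

To keep track of the signs when two levellings are combined, we need a form of Euler's relation. An \emph{open polyhedron} is a non-empty subset of $\R^d$ defined by finitely many linear equations and strict linear inequalities. A finite set of linear forms divides it into \emph{cells}, where two points lie in the same cell if every form has the same sign ($+$, $0$ or $-$) at both. Each cell is again an open polyhedron.

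\begin{lemma}\label{lem:euler}
If an open polyhedron $K$ is divided into cells $K_1,\dots,K_m$ by finitely many linear forms, then $\sum_{j=1}^m(-1)^{\dim K_j}=(-1)^{\dim K}$.
\end{lemma}
\begin{proof}
By induction it suffices to treat one form. If its sign is constant on $K$, there is nothing to prove. Otherwise it takes both positive and negative values, because $K$ is open in its affine hull. Then there are two cells of dimension $\dim K$ and one of dimension $\dim K-1$.
\end{proof}

\section{Uniquely Restricted Matchings and Treewidth}\label{sec:dp}

We now turn to the algorithm. To cover forcing sets as well, we solve a slightly more general problem. A \emph{solution} is a pair $(M,N)$ of matchings of $G$ such that $V(M)\cap V(N)=\emptyset$ and $M$ is uniquely restricted.

There are two steps. First we describe what has to be remembered at a boundary and show that it suffices to combine partial solutions. Then we derive recurrences for optimising and for counting.

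\subsection{Partial Solutions and their Signatures}

\begin{definition}[Partial Solution]
Let $F\subseteq E(G)$. A \emph{partial solution} on $F$ is a tuple $P=(M,N,U,\lambda)$, where $M,N\subseteq F$ are matchings and $U\subseteq V(F)$, such that
\begin{enumerate}[label=(P\arabic*),nosep]
\item\label{P1} $V(M)\subseteq U$ and $V(N)\cap U=\emptyset$,
\item\label{P2} $U\setminus\partial F\subseteq V(M)$, and
\item\label{P3} $\lambda$ is a levelling of $(F[U],M)$.
\end{enumerate}
The \emph{height} of $P$ is $h(P):=h(\lambda)$. Two partial solutions are \emph{equivalent} if they differ only by a rescaling of $\lambda$.
\end{definition}

The vertices of $U\setminus V(M)$ are those still to be covered by edges outside $F$. For $F=E(G)$ the boundary is empty, so $U=V(M)$ and $F[U]=G[V(M)]$. By Proposition~\ref{prop:certificate}, the pairs $(M,N)$ that occur in partial solutions on $E(G)$ are exactly the solutions.

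\begin{definition}[Signature]
Let $P=(M,N,U,\lambda)$ be a partial solution on $F$ and let $H:=F[U]$. The \emph{signature} $\sigma(P)$ consists of
\begin{enumerate}[label=(\roman*),nosep]
\item the sets $C:=V(M\cup N)\cap\partial F$ and $Y:=U\cap\partial F$,
\item the restriction of $\lambda$ to $Y$, and
\item for every $t\in\R$, the partitions $\pi_t^-$ and $\pi_t^+$ of $Y$ induced by the components of $H_t^-$ and $H_t^+$, respectively.
\end{enumerate}
A number $t$ is \emph{critical} for $\sigma(P)$ if $t\in\lambda(Y)$, or if $\pi_t^+\ne\pi_s^+$ for all $s<t$.
\end{definition}

Every critical number is a value of $\lambda$. A rescaling $\varphi$ acts on signatures by replacing every level $t$ with $\varphi(t)$, and this agrees with its action on partial solutions. A \emph{type} on $F$ is an orbit, under rescalings, of the signature of a partial solution on $F$.

\begin{lemma}\label{lem:types}
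Let $b\ge2$ and $|\partial F|\le b$. Then every signature on $F$ has at most $2b$ critical numbers, and there are $2^{O(b\log b)}$ types on $F$.
\end{lemma}
\begin{proof}
By \eqref{eq:chain} we have $\pi_s^+\le\pi_t^-\le\pi_t^+$ for $s<t$. A partition of $Y$ can become strictly coarser at most $b$ times, so there are $r\le 2b$ critical numbers.

If $t$ is not critical, then $\pi_s^+=\pi_t^+$ for some $s<t$, and hence $\pi_t^-=\pi_t^+$. This partition equals $\pi_{t'}^+$ for the largest critical number $t'<t$, and it consists of singletons if there is no such $t'$. So all partitions are determined by those at the critical numbers.

Every type contains exactly one signature whose critical numbers are $1,\dots,r$. There are at most $4^b$ choices for $C$ and $Y$, at most $2b+1$ for $r$, and at most $(2b)^b$ for the levels of the vertices in $Y$. It remains to specify the chain
\[
\pi_1^-\le\pi_1^+\le\dots\le\pi_r^-\le\pi_r^+ .
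\]
It arises from the partition into singletons by at most $b$ unions of two blocks. Each union is described by two vertices and one of at most $4b$ positions in the chain. Thus there are at most $(4b^3+1)^b$ chains.
\end{proof}

For the remainder of this subsection, let $F$ be the disjoint union of $F_1$ and $F_2$. Then
\[
V(F_1)\cap V(F_2)=\partial F_1\cap\partial F_2
\qquad\text{and}\qquad
\partial F\cap V(F_i)\subseteq\partial F_i\quad\text{for } i\in\{1,2\}.
\]
All objects belonging to $F_i$ carry the index $i$.

\begin{definition}[Compatible Signatures]
Signatures $\sigma_1$ on $F_1$ and $\sigma_2$ on $F_2$ are \emph{compatible} if
\begin{enumerate}[label=(C\arabic*),nosep]
\item\label{C1} $Y_1\cap\partial F_2=Y_2\cap\partial F_1$, and each vertex of this set has the same level in $\sigma_1$ and $\sigma_2$,
\item\label{C2} $C_1\cap C_2=\emptyset$ and $(Y_1\cup Y_2)\setminus\partial F\subseteq C_1\cup C_2$, and
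\item\label{C3} for all $t\in\R$,
\[
|\pi_{1,t}^-\vee\pi_{2,t}^-|-|\pi_{1,t}^+\vee\pi_{2,t}^+|
=\sum_{i=1}^2\bigl(|\pi_{i,t}^-|-|\pi_{i,t}^+|\bigr).
\]
\end{enumerate}
In this case $\sigma_1\oplus\sigma_2$ consists of the sets $C:=(C_1\cup C_2)\cap\partial F$ and $Y:=(Y_1\cup Y_2)\cap\partial F$, the levels that the vertices of $Y$ have in $\sigma_1$ or $\sigma_2$, and the restrictions of the partitions $\pi_{1,t}^\pm\vee\pi_{2,t}^\pm$ to $Y$.
\end{definition}

If $t$ is critical for neither signature, both sides of \ref{C3} vanish. So compatibility can be tested, and $\sigma_1\oplus\sigma_2$ can be computed, by looking at the critical numbers alone.

The \emph{restriction} $P|F_i$ of a partial solution $P=(M,N,U,\lambda)$ on $F$ consists of $M\cap F_i$, $N\cap F_i$, $U\cap V(F_i)$ and the restriction of $\lambda$ to the last of these sets.

\begin{lemma}\label{lem:glue}
The map $P\mapsto(P|F_1,P|F_2)$ is a bijection from the partial solutions on $F$ to the pairs of partial solutions on $F_1$ and $F_2$ with compatible signatures. Moreover, $\sigma(P)=\sigma(P|F_1)\oplus\sigma(P|F_2)$.
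\end{lemma}
\begin{proof}
Let $P$ be a partial solution on $F$. Its restrictions inherit \ref{P1} and \ref{P3}. A vertex of $U\cap V(F_i)$ outside $\partial F_i$ is incident with edges of $F_i$ only. So it lies outside $\partial F$ and is covered by $M\cap F_i$, which gives \ref{P2}. Thus both restrictions are partial solutions. Clearly they determine $P$, and their signatures satisfy \ref{C1}.

Now let $P_1$ and $P_2$ be any partial solutions on $F_1$ and $F_2$ whose signatures satisfy \ref{C1}. Put $M:=M_1\cup M_2$, $N:=N_1\cup N_2$ and $U:=U_1\cup U_2$. By \ref{C1} we have $U\cap V(F_i)=U_i$, and $\lambda_1$ and $\lambda_2$ have a common extension $\lambda$ to $U$. We have to show that $P:=(M,N,U,\lambda)$ is a partial solution if and only if \ref{C2} and \ref{C3} hold.

Condition \ref{P1} follows from $U\cap V(F_i)=U_i$. In particular, no vertex is covered by both $M$ and $N$. Since all vertices common to $V(F_1)$ and $V(F_2)$ lie in both boundaries, $M$ and $N$ are matchings exactly if $C_1\cap C_2=\emptyset$. Every vertex of $U\setminus(Y_1\cup Y_2)$ is covered by $M$, and a vertex of $Y_1\cup Y_2$ is covered by $M$ exactly if it lies in $C_1\cup C_2$. Hence \ref{C2} holds if and only if $M$ and $N$ are matchings and \ref{P2} holds.

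Assume that this is the case. The graph $H:=F[U]$ is the union of $H_1:=F_1[U_1]$ and $H_2:=F_2[U_2]$, and these share only the vertices of $Y_1\cap Y_2$. The components of $H_t^\pm$ that meet $Y_1\cup Y_2$ correspond to the blocks of $\pi_{1,t}^\pm\vee\pi_{2,t}^\pm$. The other components are those of $H_{1,t}^\pm$ that avoid $Y_1$ and those of $H_{2,t}^\pm$ that avoid $Y_2$. Therefore
\[
c(H_t^\pm)=|\pi_{1,t}^\pm\vee\pi_{2,t}^\pm|+\sum_{i=1}^2\bigl(c(H_{i,t}^\pm)-|\pi_{i,t}^\pm|\bigr).
\]
By Lemma~\ref{lem:components} we have $c(H_{i,t}^-)-c(H_{i,t}^+)=|M_{i,t}|$, and these two numbers add up to $|M_t|$. It follows that
\[
c(H_t^-)-c(H_t^+)-|M_t|
=|\pi_{1,t}^-\vee\pi_{2,t}^-|-|\pi_{1,t}^+\vee\pi_{2,t}^+|-\sum_{i=1}^2\bigl(|\pi_{i,t}^-|-|\pi_{i,t}^+|\bigr).
\]
Using Lemma~\ref{lem:components} once more, we see that \ref{P3} is equivalent to \ref{C3}.

Finally, the formula for $\sigma(P)$ follows from the above description of the components and from $\partial F\cap V(F_i)\subseteq\partial F_i$.
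\end{proof}

\subsection{Optimising and Counting}

Let $w,w'\colon E(G)\to\mathbb{Q}\cup\{-\infty\}$. The \emph{weight} of a solution, or of a partial solution, is $\sum_{e\in M}w(e)+\sum_{e\in N}w'(e)$. For a type $\alpha$ on $F$, let $\opt_F(\alpha)$ be the maximum weight of a partial solution on $F$ whose signature belongs to $\alpha$. Moreover, let
\[
\cnt_F(\alpha):=\sum_{[P]}(-1)^{h(P)+|M|}\,x^{|M|}y^{|N|}\ \in\mathbb{Z}[x,y],
\]
where the sum ranges over the equivalence classes of these partial solutions.

Again let $F$ be the disjoint union of $F_1$ and $F_2$. The types of two signatures do not tell us how their critical numbers are interleaved, so we try all possibilities.

\begin{definition}[Merge]
A \emph{merge} $\mu$ of types $\alpha_1$ on $F_1$ and $\alpha_2$ on $F_2$ is an orbit of pairs $(\sigma_1,\sigma_2)\in\alpha_1\times\alpha_2$ under simultaneous rescaling. We write $s(\mu)$ for the number of reals that are critical for both $\sigma_1$ and $\sigma_2$. If $\sigma_1$ and $\sigma_2$ are compatible, we call $\mu$ \emph{compatible} and say that it \emph{produces} the type of $\sigma_1\oplus\sigma_2$.
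\end{definition}

None of these notions depends on the choice of $(\sigma_1,\sigma_2)\in\mu$. To describe a merge of two given types, list the numbers that are critical for $\sigma_1$ or $\sigma_2$ in increasing order, and state for each of them whether it is critical for the first signature, for the second, or for both. So if both boundaries have size at most $b$, two types have $2^{O(b)}$ merges, and these are easy to enumerate.

The remaining levels can still be interleaved in many ways. The next lemma shows that the signed number of these ways is always $1$ or $-1$.

\begin{lemma}\label{lem:interleave}
Let $P_1$ and $P_2$ be partial solutions on $F_1$ and $F_2$, and let $\mu$ be a compatible merge of their types. Let $\mathcal{P}$ be the set of classes $[P]$ of partial solutions on $F$ such that $P|F_i$ is equivalent to $P_i$ for $i\in\{1,2\}$ and $(\sigma(P|F_1),\sigma(P|F_2))\in\mu$. Then $\mathcal{P}\neq\emptyset$ and
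\[
\sum_{[P]\in\mathcal{P}}(-1)^{h(P)}=(-1)^{h(P_1)+h(P_2)-s(\mu)}.
\]
\end{lemma}
\begin{proof}
Let $h_i:=h(P_i)$. A pair $(P_1',P_2')$ with $P_i'$ equivalent to $P_i$ is determined by the levels $a_1<\dots<a_{h_1}$ of $P_1'$ and the levels $a'_1<\dots<a'_{h_2}$ of $P_2'$, and all such sequences occur. So we may regard the pair as a point of $\R^{h_1+h_2}$. The critical numbers of the two signatures occupy fixed coordinates.

Let $K$ be the set of points for which $(\sigma(P_1'),\sigma(P_2'))\in\mu$. This condition prescribes the sign of $a_p-a'_q$ for every two critical coordinates $a_p$ and $a'_q$. It consists of strict inequalities and of $s(\mu)$ equations, which involve pairwise disjoint pairs of coordinates. Moreover, $K$ is not empty: given $(\sigma_1,\sigma_2)\in\mu$, we can rescale $P_1$ and $P_2$ separately so that their signatures become $\sigma_1$ and $\sigma_2$. Hence $K$ is an open polyhedron of dimension $h_1+h_2-s(\mu)$.

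By Lemma~\ref{lem:glue}, the points of $K$ correspond bijectively to the partial solutions $P$ with $[P]\in\mathcal{P}$. Divide $K$ into cells by all the forms $a_p-a'_q$, critical or not. Two points lie in the same cell if and only if a rescaling maps one to the other, that is, if and only if the corresponding partial solutions are equivalent. So the cells correspond to the members of $\mathcal{P}$. The dimension of a cell is the number of distinct coordinates of any of its points, which is $h(P)$. Now apply Lemma~\ref{lem:euler}.
\end{proof}

\begin{proposition}\label{prop:recurrence}
The types on $F$ are exactly the types produced by compatible merges. For each such type $\alpha$,
\begin{align*}
\opt_F(\alpha)&=\max_{(\alpha_1,\alpha_2,\mu)}\ \bigl(\opt_{F_1}(\alpha_1)+\opt_{F_2}(\alpha_2)\bigr),\\
\cnt_F(\alpha)&=\sum_{(\alpha_1,\alpha_2,\mu)}(-1)^{s(\mu)}\,\cnt_{F_1}(\alpha_1)\,\cnt_{F_2}(\alpha_2),
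\end{align*}
where $\alpha_i$ ranges over the types on $F_i$, and $\mu$ over the compatible merges of $\alpha_1$ and $\alpha_2$ that produce $\alpha$.
\end{proposition}
\begin{proof}
A class $[P]$ of partial solutions on $F$ determines the classes $[P|F_1]$ and $[P|F_2]$ and a merge of their types. By Lemma~\ref{lem:glue}, this merge is compatible and produces the type of $P$. So the classes of type $\alpha$ are partitioned into the sets $\mathcal{P}$ of Lemma~\ref{lem:interleave}, one for each choice of $[P_1]$, $[P_2]$ and a compatible merge of their types that produces $\alpha$.

For every member of such a set, the weight, $|M|$ and $|N|$ are the sums of the corresponding values for $P_1$ and $P_2$. Since each of the sets is non-empty, we obtain the first assertion and the formula for $\opt_F$. The formula for $\cnt_F$ follows from the signed sum in Lemma~\ref{lem:interleave}.
\end{proof}

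\begin{theorem}\label{thm:general}
Let $G$ be a graph of treewidth at most $k$, where $k\ge2$. A solution of maximum weight can be found with $2^{O(k\log k)}n$ elementary and arithmetic operations. The polynomial $\sum x^{|M|}y^{|N|}$, summed over all solutions $(M,N)$, can be computed in time $2^{O(k\log k)}n^{O(1)}$. Both algorithms are deterministic.
\end{theorem}
\begin{proof}
We may assume that $G$ has an edge. Take the rooted branch decomposition from Lemma~\ref{lem:branch}, whose width is at most $b:=2k+2$. From the leaves upwards, we compute for every node $F$ the list of its types and the values of $\opt_F$ or $\cnt_F$. A type is stored as its member whose critical numbers are $1,\dots,r$.

At a leaf, the number of classes of partial solutions is bounded by an absolute constant, and we list them. At an inner node we use Proposition~\ref{prop:recurrence}. By Lemma~\ref{lem:types} there are $2^{O(b\log b)}$ triples $(\alpha_1,\alpha_2,\mu)$. For each of them, compatibility and the type produced are determined in time polynomial in $b$. As there are $O(kn)$ nodes, we perform $2^{O(k\log k)}n$ operations on weights or polynomials. The polynomials have degree at most $n$. Their coefficients are bounded in absolute value by the number of classes of partial solutions, so they have $O(n\log n)$ bits.

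The root has an empty boundary and hence a single type. By Proposition~\ref{prop:certificate}, its value of $\opt$ is the maximum weight of a solution, and such a solution is recovered by tracing the maxima back to the leaves. By Theorem~\ref{thm:reciprocity}, every solution $(M,N)$ contributes exactly $x^{|M|}y^{|N|}$ to its value of $\cnt$.
\end{proof}

We give two applications. A \emph{forcing set} of a graph is a set of edges contained in exactly one perfect matching. The \emph{forcing number} of a graph with a perfect matching is the minimum size of a forcing set~\cite{HKZ}.

\begin{corollary}
Let $G$ be a graph of treewidth at most $k$, where $k\ge 2$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $G$ has a perfect matching, its forcing number can be computed in time $2^{O(k\log k)}n$, and its forcing sets of each size can be counted in time $2^{O(k\log k)}n^{O(1)}$.
\item If the edges of $G$ are coloured red and blue, a smallest vertex set meeting all cycles whose colours alternate can be found in time $2^{O(k\log k)}n$.
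\end{enumerate}
\end{corollary}
\begin{proof}
A matching $N$ is a forcing set exactly if $G-V(N)$ has a unique perfect matching $M$. So the forcing sets correspond bijectively to the solutions with $|M|+|N|=n/2$, and their numbers are coefficients of the polynomial in Theorem~\ref{thm:general}. With $w\equiv n+1$ and $w'\equiv n$, a solution of maximum weight first maximises $|M|+|N|$ and then minimises $|N|$. This proves (i).

For (ii), replace every vertex $v$ by a new edge $v_{\mathrm{red}}v_{\mathrm{blue}}$, and attach each old edge at $v$ to the end of its own colour. The new graph has treewidth at most $2k+1$. By Observation~\ref{obs:alternating}, a set of new edges is uniquely restricted if and only if the corresponding vertices of $G$ induce no cycle whose colours alternate. Now let $w$ be $1$ on the new edges and $-\infty$ on the old ones, and let $w'\equiv-\infty$.
\end{proof}

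It remains to compare our running time with the known lower bound.

\begin{theorem}[Philip and V{\aa}gset, 2026 \cite{PV}]\label{thm:lower}
Unless ETH fails, no algorithm finds a largest uniquely restricted matching in bipartite graphs of treewidth $k$ in time $2^{o(k\log k)}n^{O(1)}$.
\end{theorem}

The uniquely restricted matchings are the solutions with $N=\emptyset$. So we apply Theorem~\ref{thm:general} with $w\equiv1$ and $w'\equiv-\infty$, and we set $y=0$ in the polynomial. Together with Theorem~\ref{thm:lower}, this gives our main result.

\begin{theorem}
In a graph with $n$ vertices and treewidth at most $k$, where $k\ge2$, a largest uniquely restricted matching can be found in time $2^{O(k\log k)}n$, and the uniquely restricted matchings of each size can be counted in time $2^{O(k\log k)}n^{O(1)}$. Unless ETH fails, a largest one cannot be found in time $2^{o(k\log k)}n^{O(1)}$.
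\end{theorem}

\end{document}
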